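\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\g}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Sharp estimates of 1D resonances]
{Sharp estimates of 1D resonances in terms of the negative part of the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Schr\"odinger operators on the line and on the half-line with a real
integrable potential $q$ supported in $[0,\g]$. Sums of negative powers of the
resonances and eigenvalues are shown to be bounded by the Weyl term plus a
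remainder which depends on $q$ only through $(\g\int q_-)^{1/2}$. Each constant in
this inequality is optimal. We also find the best leading constant in the uniform
bound for the counting function, and the exact asymptotics of the supremum of the
sums over a large ball in $L^1$. The main tools are harmonic measure and the
Pr\"ufer angle.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $q$ be a real integrable function with $\supp q\subset[0,\g]$, $\g>0$. We study
the resonances of $H=-d^2/dx^2+q$ in three settings:
\begin{align*}
&\textit{Case 1:}\qquad H \text{ acts in } L^2(\R).\\
&\textit{Case 2:}\qquad H \text{ acts in } L^2(\R_+),\text{ with the condition } f(0)=0.\\
&\textit{Case 3:}\qquad H \text{ acts in } L^2(\R_+),\text{ with the condition } f'(0)=0.
\end{align*}
Let $\psi_\pm(x,k)$ be the solutions of
\begin{equation}\label{eq}
-y''+qy=k^2y
\end{equation}
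with $\psi_+=e^{ikx}$ for $x\ge\g$ and $\psi_-=e^{-ikx}$ for $x\le0$. In Case $j$ we
put $F=F_j$, where
$$
F_1=\psi_-\psi_+'-\psi_-'\psi_+,\qquad F_2=\psi_+(0,\cdot),\qquad F_3=\psi_+'(0,\cdot).
$$
These are entire functions of $k$. The zeros of $F$ in $\C_+$ are simple and have
the form $i\kappa_1,\dots,i\kappa_m$, where $-\kappa_1^2<\dots<-\kappa_m^2$ are the
eigenvalues of $H$, see \cite{Ma86}, \cite{K16}. The zeros in $\ol\C_-$ are the
resonances. We list all zeros as $k_1,k_2,\dots$ with multiplicities, and $\cN(r)$
is the number of those with $|k_n|\le r$. Our subject is the sum
\begin{equation}\label{S}
S_p(a)=\sum_{\Im k_n\le0}\frac1{|k_n-ia|^p}+\sum_{\Im k_n>0}\frac1{|k_n+ia|^p},
\qquad p>1,\quad a>0.
\end{equation}
We write $\|q\|=\int|q|\,dx$, $q_-=\max\{-q,0\}$ and
$$
\nu=\begin{cases}1&\text{in Cases 1, 3,}\\0&\text{in Case 2,}\end{cases}\qquad
Y_p=\int_\R\frac{dx}{(1+x^2)^{p/2}}=\sqrt\pi\,\frac{\Gamma(\frac{p-1}2)}{\Gamma(\frac p2)}.
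$$

Three earlier results are the background for this paper. The first is the Weyl law
of Zworski \cite{Z87} (see also \cite{F97}, \cite{K04}). If $q\neq0$ is fixed and $\g$
is the diameter of $\supp q$ in Case 1, or $\g=\sup\supp q$ in Cases 2 and 3, then
\begin{equation}\label{weyl}
\cN(r)=\frac{2\g}\pi r+o(r),\qquad r\to\infty.
\end{equation}
The other two are uniform in $q$ and belong to Korotyaev \cite{K16}. Let
$Q=\max\{\|q\|,\|xq\|\}$ in Case 1 and $Q=2\|q\|\max\{1,\g\}$ in Cases 2 and 3. In
Case 1 he proved that
\begin{equation}\label{K1}
\cN(r)\le\frac1{\log2}\Big(\frac{4\g r_1}\pi+\log(1+4r_1)+\frac{9Q}{1+4r_1}\Big),
\qquad r_1=r+\tfrac12,
\end{equation}
and he gave a similar bound for the mean of the counting functions of Cases 2 and 3.
His main theorem says that for $a=2$ each of the two sums in \eqref{S} is at most
\begin{equation}\label{K2}
C\,Y_p\Big(1+\frac\g\pi+Q\Big),
\end{equation}
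where $C\le2^5$ comes from the Carleson embedding theorem. We are not aware of a
later improvement of \eqref{K1} or \eqref{K2}.

We begin with the counting function.

\begin{theorem}\label{T1}
In Cases 1, 2 and 3, for every $r>0$,
\begin{equation}\label{count}
\cN(r)\le\frac{4\g}\pi r+2\sqrt{\g\|q_-\|}+2\nu .
\end{equation}
The constant $4/\pi$ is optimal even for small potentials. In each Case and for each
$\g>0$ there are potentials $q_j$ supported in $[0,\g]$ and radii $r_j\to\infty$ such
that $\sup|q_j|\to0$ and the counting functions $\cN_j$ of $q_j$ satisfy
$\cN_j(r_j)/r_j\to4\g/\pi$.
\end{theorem}

Thus a bound which is uniform in $q$ must lose a factor of exactly $2$ against
\eqref{weyl}. The loss in \eqref{K1} is $2/\log 2$.

The main result of the paper is the following.

\begin{theorem}\label{T2}
In Cases 1, 2 and 3, for all $p>1$ and $a>0$,
\begin{equation}\label{main}
S_p(a)\le\frac{\g\,Y_p}{\pi a^{p-1}}+\frac{\sqrt{\g\|q_-\|}+\nu}{a^p}.
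\end{equation}
Each of the three terms is optimal. Namely, fix the Case, $p$ and $a$, and suppose
that
\begin{equation}\label{ccc}
S_p(a)\le c_1\frac{\g\,Y_p}{\pi a^{p-1}}+\frac{c_2\sqrt{\g\|q_-\|}+c_3}{a^p}
\end{equation}
for all $\g$ and $q$. Then $c_1\ge1$, $c_2\ge1$ and $c_3\ge\nu$.
\end{theorem}

The potentials which show that $c_2\ge1$ have a very large positive part. If the
whole norm $\|q\|$ is controlled, as in \eqref{K2}, then a further logarithm is
gained, and the sharp constant can again be found.

\begin{theorem}\label{T3}
In Cases 1, 2 and 3, for fixed $\g>0$, $p>1$ and $a>0$,
\begin{equation}\label{log}
\sup\big\{S_p(a):\ \sqrt{\g\|q\|}\le B\big\}=\frac{1+o(1)}{a^p}\,\frac B{\log B},
\qquad B\to\infty .
\end{equation}
\end{theorem}

{\bf Remarks.} 1) For $a=2$ the estimate \eqref{main} implies (see Section
\ref{ss3})
\begin{equation}\label{C1}
S_p(2)\le Y_p\Big(\nu+\frac\g\pi+\|q_-\|\Big).
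\end{equation}
Hence \eqref{K2} holds with $C=1$, for both sums taken together, and no smaller
absolute constant is possible. Moreover, the term $1$ in \eqref{K2} can be dropped in
Case 2. This was conjectured in Remark 2 after Theorem 1.2 of \cite{K16}.

2) The bound \eqref{K2} is linear in $\|q\|$. By Theorem \ref{T3}, the true order of
growth is $\|q\|^{1/2}/\log\|q\|$.

3) For $q\ge0$ the right-hand sides of \eqref{count} and \eqref{main} do not depend on
the size of $q$ at all.

4) For every $q$ as in \eqref{weyl}, the ratio of the two sides of \eqref{main} tends
to $1$ as $p\to1$. This follows from \eqref{weyl} and $Y_p\sim2/(p-1)$.

5) The estimates are scale invariant. Replacing $q(x)$ by $\g^2q(\g x)$ turns $[0,\g]$
into $[0,1]$, multiplies all $k_n$ by $\g$, and preserves $\g\|q\|$ and $\g\|q_-\|$.

6) We do not claim that the lower order terms in \eqref{count} are optimal.

\medskip

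For the general theory of one-dimensional resonances we refer to \cite{Z87},
\cite{F97}, \cite{H99}, \cite{S00}, \cite{K04}. An analogue of \eqref{K2} for Dirac
operators is proved in \cite{K14}. Cuenin \cite{C22} extended \eqref{K1} to odd
dimensions $d\ge3$. Belov and Gubkin \cite{BG26} study which sets can be contained in
the set of resonances of some potential.

Several ingredients of our proof are known. The expression of a phase as a sum of
harmonic measures over resonances is the Breit--Wigner formula; for its use in counting
resonances see Petkov and Zworski \cite{PZ99}. In one dimension it is the formula for
the phase of a de Branges function, see \cite{BBP17} and \cite[Section 6]{BG26}.
Cutting an interval at the zeros of a solution and of its derivative is the usual way
to prove Lyapunov inequalities for higher eigenvalues, see \cite{Kr55}, \cite{CV10},
and Lemma \ref{L2} is an inequality of this kind. The logarithm in \eqref{log} arises
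in the same way as in the log-H\"older estimate of Craig and Simon \cite{CS83}. The
main new step is Theorem \ref{TP}. It bounds the phase at every energy, and it
compensates the contribution of the eigenvalues without any loss in the constants.

Like a Lieb--Thirring inequality \cite{LT76}, and unlike \eqref{K2}, the estimate
\eqref{main} involves only the attractive part of the potential and has the
semiclassical order in the coupling constant.

\section{Proof}

\subsection{Estimates for entire functions}
We have $F(-\bar k)=\ol{F(k)}$. Iteration of the Volterra equation for $\psi_+$ gives
the standard estimate (see, e.g., \cite[Section 2.2]{K16})
\begin{equation}\label{std}
|F(k)-F^0(k)|\le\|q\|e^{\|q\|}\,|k|^{\nu-1}e^{2\g(\Im k)_-},\qquad|k|\ge1,
\end{equation}
where $F^0=2ik,\ 1,\ ik$ in Cases 1, 2, 3 respectively.

Let $\varphi,\vartheta$ solve \eqref{eq} with $\varphi(0)=\vartheta'(0)=0$ and
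$\varphi'(0)=\vartheta(0)=1$. Put
\begin{equation}\label{E}
E_2=\varphi'(\g)-ik\varphi(\g),\qquad E_3=\vartheta'(\g)-ik\vartheta(\g),\qquad
E_1=E_3-ikE_2 .
\end{equation}
Computing the Wronskians of $\psi_+$ with $\varphi$ and $\vartheta$ at $0$ and at $\g$,
we get $F_2=e^{ik\g}E_2$ and $F_3=-e^{ik\g}E_3$. Also $F_1=F_3+ikF_2=-e^{ik\g}E_1$. So
in Case $j$ the function $E=E_j$ has the same zeros as $F$.

Let $k>0$ and let $y\not\equiv0$ be a real solution of \eqref{eq}. Its Pr\"ufer angle
is a continuous function $\theta(x)$ such that $ky=\rho\sin\theta$ and
$y'=\rho\cos\theta$ with $\rho>0$. It satisfies
\begin{equation}\label{pr}
\theta'=k-\frac qk\sin^2\theta .
\end{equation}
Since $\tan\theta=ky/y'$, it passes the multiples of $\pi$ only upwards. We take
$\theta(0)=0$ for $y=\varphi$ and $\theta(0)=\pi/2$ for $y=\vartheta$, and denote
$\theta(\g)$ by $\phi_2(k)$ and $\phi_3(k)$ respectively. Then
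$E_j=|E_j|e^{-i\phi_j}$ for $j=2,3$.

Uniqueness for \eqref{pr} gives $\phi_2<\phi_3<\phi_2+\pi$. Hence the complex numbers
$E_3$ and $-ikE_2$ form an acute angle. Therefore $E_1=|E_1|e^{-i\phi_1}$ with a
continuous function $\phi_1$, and
\begin{equation}\label{phi1}
|E_1|\ge|E_3|,\qquad \phi_1\ \text{ lies between }\ \phi_3\ \text{ and }\
\phi_2+\tfrac\pi2 .
\end{equation}
In particular, $E$ has no zeros in $\R\setminus\{0\}$. In Case $j$ we write
$\phi=\phi_j$. By \eqref{pr} and \eqref{phi1},
\begin{equation}\label{phias}
\Big|\phi(k)-\g k-\frac{\pi\nu}2\Big|\le\frac{\|q\|}k,\qquad k>0 .
\end{equation}

We reflect the zeros lying in $\C_+$ and put $z_n=\Re k_n-i|\Im k_n|$, so that
$S_p(a)=\sum_n|z_n-ia|^{-p}$. For $z\in\C_-$ and $k>0$ let
$$
\omega(z,k)=\int_{-k}^k\frac{|\Im z|}{|t-z|^2}\,dt .
$$
This is the angle under which $[-k,k]$ is seen from $z$. We also set $\omega(0,k)=\pi$.

\begin{lemma}\label{L1}
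Let $\Theta(k)=\phi(k)-2\sum_{j=1}^m\arctan(\kappa_j/k)$. Then
$$
\sum_n\omega(z_n,k)\le2\Theta(k),\qquad k>0 .
$$
\end{lemma}

\begin{proof}
Consider the meromorphic function
$$
U(k)=\frac{E(-k)}{E(k)}\prod_{j=1}^m\Big(\frac{k-i\kappa_j}{k+i\kappa_j}\Big)^2 .
$$
It has no poles in $\ol\C_+$. It is bounded there by \eqref{std}, because
$E(-k)/E(k)=e^{2ik\g}F(-k)/F(k)$. We have $|U|=1$ on $\R$ and $U(k)=e^{2i\Theta(k)}$
for $k>0$. The sequence $(z_n)$ is invariant under $z\mapsto-\bar z$, so the zeros of
$U$ in $\C_+$, with multiplicities, are the points $\bar z_n\ne0$.

Thus $U$ is an inner function, analytic across $\R$. By the canonical factorization
\cite[Chapter II]{G81}, it is the product of a unimodular constant, a factor $e^{2ick}$
with $c\ge0$, and the Blaschke product over its zeros. The logarithmic derivative gives
\begin{equation}\label{BW}
\Theta'(t)=c+\sum_{z_n\ne0}\frac{|\Im z_n|}{|t-z_n|^2},\qquad t>0 .
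\end{equation}

Let $n_0\ge0$ be the order of $F$ at $0$. Apply the argument principle to $F$ in
$\{k\in\C_+:\ve<|k|<R\}$ and let $\ve\to0$, $R\to\infty$. By \eqref{phias} and symmetry,
each of the two real segments contributes $\phi(+0)-\pi\nu/2$. The large arc contributes
$\pi\nu$ by \eqref{std}, and the small arc contributes $-\pi n_0$. We obtain Levinson's
formula $2\phi(+0)-\pi n_0=2\pi m$, that is, $2\Theta(+0)=\pi n_0$. The sum in
\eqref{BW} is an even function of $t\in\R$. So integration over $(0,k)$ yields
$2\Theta(k)=2ck+\sum_n\omega(z_n,k)$.
\end{proof}

\subsection{Estimates of the phase}
The aim of this subsection is the following bound.

\begin{theorem}\label{TP}
In Cases 1, 2 and 3, for every $k>0$,
\begin{equation}\label{key}
\sum_n\omega(z_n,k)\le2\Theta(k)\le2\g k+\pi\big(\sqrt{\g\|q_-\|}+\nu\big).
\end{equation}
\end{theorem}

Fix $k>0$ and a real solution $y\not\equiv0$ with Pr\"ufer angle $\theta$. For an
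interval $J=[x',x'']\subset[0,\g]$ of length $|J|$ put
$$
\Delta(J)=\theta(x'')-\theta(x')-k|J|,\qquad A(J)=\Big(|J|\int_Jq_-\,dx\Big)^{1/2}.
$$
If $J$ is divided into subintervals $J_i$, then
\begin{equation}\label{add}
\Delta(J)=\sum\Delta(J_i),\qquad\sum A(J_i)\le A(J),
\end{equation}
the latter by the Cauchy--Schwarz inequality. Equation \eqref{pr} gives
$k|J|\Delta(J)\le A(J)^2$. Hence
\begin{equation}\label{imp}
\Delta(J)>\tfrac\pi2A(J)\quad\Longrightarrow\quad A(J)>\tfrac\pi2k|J| .
\end{equation}

\begin{lemma}\label{L2}
Let $j$ be an integer and let one of the following conditions hold:

i) $\theta(x')=j\pi/2$ and $\theta(x'')=(j+1)\pi/2$;

ii) $\theta(x')=j\pi$ and $\theta(x'')=j\pi+\beta$, where $0<\beta<\pi/2$.

\noindent Then $\Delta(J)\le\frac\pi2A(J)$. Under condition i) we also have
\begin{equation}\label{ly}
A(J)^2\ge1-(2k|J|/\pi)^2 .
\end{equation}
\end{lemma}

\begin{proof}
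Under i) put $\tilde J=J$. Under ii) continue $y|_J$ to the right, in a $C^1$ way, by a
solution of $-y''=k^2y$ on an interval of length $(\pi/2-\beta)/k$, and let $\tilde J$ be
the enlarged interval. Let $\ell=|\tilde J|$. In both situations
$\Delta(J)=\pi/2-k\ell$, the function $y$ vanishes at an endpoint of $\tilde J$ which
belongs to $J$, and $y'$ vanishes at the other endpoint of $\tilde J$. The Wirtinger and
Cauchy--Schwarz inequalities give
$$
\int_{\tilde J}y^2\le\Big(\frac{2\ell}\pi\Big)^2\int_{\tilde J}y'^2,\qquad
\max_Jy^2\le|J|\int_{\tilde J}y'^2 .
$$
Integrating by parts we get
$$
\int_{\tilde J}y'^2=k^2\int_{\tilde J}y^2-\int_Jqy^2\le
\Big(\Big(\frac{2k\ell}\pi\Big)^2+A(J)^2\Big)\int_{\tilde J}y'^2 .
$$
Thus $1\le(2k\ell/\pi)^2+A(J)^2$, and so $1\le2k\ell/\pi+A(J)$. These are the two
assertions.
\end{proof}

The inequality $\Delta(J)\le\frac\pi2A(J)$ can fail if $\theta(x'')$ lies in
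$(\pi/2,\pi)$ modulo $\pi$. The next lemma shows that on the last nodal interval any
such excess is paid for by the ground state of $H$. Fix $\kappa>0$ such that
$H\ge-\kappa^2$, and put $\tau=\kappa/k$.

\begin{lemma}\label{L3}
Let $J=[x_0,\g]$ with $0\le x_0<\g$. Let $0<\theta<\pi$ on $(x_0,\g]$ and
$\theta(\g)=\pi/2+\beta$, where $0<\beta<\pi/2$. Assume that either

(a) $\theta(x_0)=0$, or

(b) $x_0=0$, $\theta(0)=\pi/2$, and $H$ is the operator of Case 1 or Case 3.

\noindent Then $\Delta(J)\le\frac\pi2A(J)+2\arctan\tau$.
\end{lemma}

\begin{proof}
We may assume that $\Delta(J)>\frac\pi2A(J)$. We have $y>0$ on $(x_0,\g]$ and
$y'(\g)<0$. Normalize $y$ so that $\max_Jy=y(x_1)=1$. Then $x_1<\g$, $y'(x_1)=0$ and
$\theta(x_1)=\pi/2$. Put
$$
t=y(\g),\quad J_1=[x_0,x_1],\quad J_2=[x_1,\g],\quad L_i=|J_i|,\quad A_i=A(J_i),\quad
I_i=\int_{J_i}y^2 .
$$
Note that $0<t<1$ and $I_i\le L_i$.

{\it Step 1.} We show that
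\begin{equation}\label{s1}
\Delta(J_1)+kI_1\le\tfrac\pi2A_1 .
\end{equation}
Under (b) this is clear, since $\Delta(J_1)=-kL_1$. Assume (a). Put $\xi=2kL_1/\pi$ and
$s=I_1/L_1\le1$. Then \eqref{s1} takes the form
$$
A_1\ge1-\xi(1-s).
$$
By \eqref{imp}, $\frac{\pi^2}4k|J|<\frac\pi2A(J)<\Delta(J)<\pi-k|J|$. Hence
$\xi<8/(4+\pi^2)<3/5$.

If $s\le2/3$, then \eqref{ly} and $\xi<3/5$ give
$$
A_1^2\ge1-\xi^2\ge(1-\xi/3)^2\ge\big(1-\xi(1-s)\big)^2 .
$$
If $s>2/3$, then $y^2\le1$, integration by parts and the Wirtinger inequality give
$$
A_1^2\ge-L_1\int_{J_1}qy^2=L_1\int_{J_1}(y'^2-k^2y^2)\ge\frac{\pi^2}4(1-\xi^2)s
\ge\frac{8\pi^2}{75}>1 .
$$
So \eqref{s1} holds in both situations.

{\it Step 2.} We show that
\begin{equation}\label{s2}
1-t\le A_2 .
\end{equation}
Our assumption, \eqref{add} and \eqref{s1} imply $\Delta(J_2)>\frac\pi2A_2$. Then
\eqref{imp} gives $A_2>\frac\pi2kL_2$. Since $\Delta(J_2)<\pi/2-kL_2$, we also have
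$1-A_2>\frac2\pi kL_2$. The product of these two inequalities is
$(kL_2)^2<A_2-A_2^2$. On $J_2$ we have $-y''=(k^2-q)y\le k^2+q_-$. Integrating twice from
$x_1$ we obtain $1-t\le(kL_2)^2+A_2^2<A_2$.

{\it Step 3.} We show that
\begin{equation}\label{s3}
\beta\le2\arctan\tau+kI+\tfrac\pi2(1-t),\qquad I=I_1+I_2 .
\end{equation}
Let $u=y$ on $J$ and $u=te^{-\kappa(x-\g)}$ for $x>\g$. Under (a) let $u=0$ for $x<x_0$.
Under (b) in Case 1 let $u=y(0)e^{\kappa x}$ for $x<0$. Then $u$ belongs to the form
domain of $H$. Since $(yy')(x_0)=0$ and $(yy')(\g)=-kt^2\tan\beta$,
$$
0\le\int\big(u'^2+qu^2+\kappa^2u^2\big)\le
(k^2+\kappa^2)I-kt^2\tan\beta+\kappa t^2+\kappa y(x_0)^2 .
$$
Therefore $t^2\tan\beta\le X$, where $X=2\tau+(1+\tau^2)kI$. The function $\arctan$ is
subadditive and concave on $\R_+$, so
$$
\arctan X\le\arctan\tau+\arctan\big(\tau+(1+\tau^2)kI\big)\le2\arctan\tau+kI .
$$
Finally, $\beta\le\arctan(X/t^2)$ and
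\begin{align*}
\arctan\frac X{t^2}-\arctan X&=\arctan\frac{X(1-t^2)}{t^2+X^2}
\le\arctan\frac{1-t^2}{2t}\\
&=\frac\pi2-2\arctan t\le\frac\pi2(1-t),
\end{align*}
because $\arctan t\ge\pi t/4$ on $[0,1]$. This proves \eqref{s3}.

We now use \eqref{s3}, \eqref{s2} and $I_2\le L_2$, and then \eqref{s1} and \eqref{add}:
\begin{align*}
\Delta(J)=\Delta(J_1)+\beta-kL_2&\le\Delta(J_1)+kI_1+\tfrac\pi2A_2+2\arctan\tau\\
&\le\tfrac\pi2A(J)+2\arctan\tau .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{TP}]
The first inequality is Lemma \ref{L1}. Let $y=\varphi$ in Case 2, let $y=\vartheta$ in
Case 3, and let $y$ be either of these solutions in Case 1. Let $x_0$ be the last zero of
$y$ in $[0,\g]$, and put $x_0=0$ if there is none.

If $x_0>0$, then $\theta(x_0)$ is a multiple of $\pi$ larger than $\theta(0)$. By the
intermediate value theorem, $[0,x_0]$ splits into intervals satisfying condition i) of
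Lemma \ref{L2}.

If $x_0<\g$, consider $J=[x_0,\g]$. We subtract a multiple of $\pi$ from $\theta$, which
at most changes the sign of $y$. After this $0<\theta<\pi$ on $(x_0,\g]$, and (a) or (b)
holds. If $\theta(\g)>\pi/2$, then Lemma \ref{L3} applies. If $\theta(\g)\le\pi/2$, then
$\Delta(J)\le\frac\pi2A(J)$. Under (a) this is Lemma \ref{L2}, and under (b) we have
$\Delta(J)<0$.

Summing over all intervals by means of \eqref{add}, we obtain
$$
\theta(\g)\le\theta(0)+\g k+\tfrac\pi2\sqrt{\g\|q_-\|}+2\arctan(\kappa/k).
$$
Together with \eqref{phi1} this gives, in all three Cases,
$$
\phi(k)\le\g k+\tfrac\pi2\big(\sqrt{\g\|q_-\|}+\nu\big)+2\arctan(\kappa/k).
$$
It remains to take $\kappa=\kappa_1$ if $m\ge1$, and to let $\kappa\to0$ if $m=0$.
\end{proof}

\subsection{Estimates of resonances}\label{ss3}
We deduce the upper bounds of Section 1.

\begin{proof}[Proof of \eqref{count}]
If $z\in\C_-\cup\{0\}$ and $|z|\le r$, then $\omega(z,r)\ge\pi/2$, since $[-r,r]$ is a
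diameter of the disk $|z|\le r$. As $|z_n|=|k_n|$, the estimate \eqref{key} at $k=r$ gives
\eqref{count}.
\end{proof}

\begin{proof}[Proof of \eqref{main}]
The function $f(z)=|z-ia|^{-p}$ is subharmonic in $\C_-$, continuous in $\ol\C_-$ and
vanishes at infinity. So it does not exceed the Poisson integral of its boundary values.
For real $t$ we have $f(t)=\int_{|t|}^\infty|f'(k)|\,dk$, where $f'$ is the derivative
along $\R$. Hence, by Fubini's theorem,
$$
f(z)\le\frac1\pi\int_0^\infty\omega(z,k)\,|f'(k)|\,dk,\qquad z\in\C_- .
$$
At $z=0$ this holds with equality. We sum over $z=z_n$, apply \eqref{key}, and use
$$
\int_0^\infty2k|f'(k)|\,dk=\int_\R f(t)\,dt=\frac{Y_p}{a^{p-1}},\qquad
\int_0^\infty|f'(k)|\,dk=\frac1{a^p}.
$$
This gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Remark 1]
Since $\sqrt{\g\|q_-\|}\le\g/12+3\|q_-\|$, the estimate \eqref{main} gives
$$
2^pS_p(2)\le\frac\g\pi\Big(2Y_p+\frac\pi{12}\Big)+3\|q_-\|+\nu .
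$$
Restricting the integral $Y_p$ to $|x|\le\sqrt3$ we get $2^pY_p\ge2\sqrt3>3$. From
$1+x^2\le(1+|x|)^2$ we get $Y_p\ge2/(p-1)$, so that $(2^p-2)Y_p\ge4\log2>\pi/12$. These
inequalities give \eqref{C1}. By Remark 4, the bound \eqref{K2} with $p\to1$ forces
$\g/\pi\le C(1+\g/\pi+Q)$. Taking $\g$ large and $Q\le1$ we see that $C\ge1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{T3}]
By Remark 5 we may take $\g=1$. Let $\|q\|\le B^2$ with $B\ge2$. Below $c$ denotes
positive absolute constants.

First we bound $E$ from above. Let $k\in\C$ and $\lambda=B+|k|$. For a solution $y$ of
\eqref{eq} put $P=\lambda^2|y|^2+|y'|^2$. Then
$P'\le\lambda^{-1}(\lambda^2+|q|+|k|^2)P$, and so $P(1)\le e^{2\lambda}P(0)$. By
\eqref{E}, in all Cases
\begin{equation}\label{up}
|E(k)|\le3(B+|k|)e^{B+|k|},\qquad k\in\C .
\end{equation}

Next we find a point $k_0\in[1,2]$ with
\begin{equation}\label{low}
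|E(k_0)|\ge cB^{-4}.
\end{equation}
By \eqref{phi1} it is enough to consider Cases 2 and 3. Let $y=\varphi$, $y_0=x$ in Case
2, and $y=\vartheta$, $y_0=1$ in Case 3. For $k\in[1,2]$ and $0\le x\le1/(4B^2+16)$, the
equation
$$
y(x)=y_0(x)+\int_0^x(x-s)(q(s)-k^2)y(s)\,ds
$$
gives $|y(x)-y_0(x)|\le\frac14\max_{[0,x]}|y|\le\frac13y_0(x)$. Hence $y(x)\ge2x/3$ for
these $x$, and $\int_0^1y^2\ge cB^{-6}$. The identity
$(y'\partial_ky-y\,\partial_ky')'=2ky^2$ implies
$$
|E(k)|^2\,\frac{d\phi}{dk}=y(1)y'(1)+2k^2\int_0^1y^2\ge-\frac12|E(k)|^2+cB^{-6}.
$$
By \eqref{phias}, $\phi(2)-\phi(1)\le2B^2$. So $d\phi/dk\le2B^2$ at some $k_0\in[1,2]$,
and \eqref{low} follows.

Now put $r=\log B$ and $R=B/\log B$, with $B$ large. The Jensen formula in the disk
$|k-k_0|\le R$, together with \eqref{up} and \eqref{low}, gives
$$
\cN(r)\log\frac R{r+2}\le B+R+O(\log B).
$$
Thus $\cN(r)\le(1+o(1))B/\log B$ uniformly in $q$. Since
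$|z_n-ia|\ge\max\{a,|k_n|\}$,
$$
S_p(a)\le\frac{\cN(r)}{a^p}+p\int_r^\infty\frac{\cN(t)}{t^{p+1}}\,dt .
$$
By \eqref{count} the last term is $O(r^{1-p}+Br^{-p})$, which is $o(B/\log B)$ because
$p>1$.
\end{proof}

\subsection{Sharpness of the estimates}
We use two reductions.

{\it Reflection.} Given $q$, let $\tilde q(x)=q(|x-\g|)$. This potential is supported in
$[0,2\g]$, and $\|\tilde q_-\|=2\|q_-\|$. The Wronskian $F_1$ is translation invariant, so
the symmetry of $\tilde q$ gives, as in \cite{K16},
\begin{equation}\label{refl}
F_1(k;\tilde q)=2F_2(k;q)F_3(k;q).
\end{equation}
Thus $\cN$ and $S_p$ for $\tilde q$ in Case 1 are the sums of these quantities for $q$ in
Cases 2 and 3, while $\g$ and $\sqrt{\g\|q_-\|}$ are doubled.

{\it Point potentials.} We may add to $q$ finitely many terms $b_j\delta_{x_j}$ with
$b_j\in\R$ and $0<x_j\le\g$. This means that $y'$ jumps by $b_jy(x_j)$ at $x_j$, and
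that the derivatives in \eqref{E} are taken at $\g+0$. Replace $\delta_{x_j}$ by
$\eta^{-1}\mathbf 1_{[x_j-\eta,x_j]}$. This does not increase the total masses $\|q\|$ and
$\|q_-\|$. As $\eta\to0$ the transfer matrices, and hence $E$, converge locally uniformly
in $k$. By the Hurwitz theorem, a lower bound for $S_p(a)$ for a point potential therefore
holds for integrable potentials with an arbitrarily small error.

\begin{proof}[End of the proof of Theorem \ref{T2}]
For $q=0$ we have $S_p(a)=\nu a^{-p}$. Letting $\g\to0$ in \eqref{ccc} we get
$c_3\ge\nu$. For $c_1$ and $c_2$ we use the same potentials in Cases 2 and 3, so Case 1
will follow from \eqref{refl}. Let $y=\varphi$ in Case 2 and $y=\vartheta$ in Case 3.

Take $q=T\delta_\g$ with $T\to+\infty$. Then $q_-=0$, and $E/T$ tends locally uniformly to
$y(\g,k)$, which is $k^{-1}\sin k\g$ or $\cos k\g$. Hence
$$
\liminf_{T\to\infty}S_p(a)\ge2\sum_{n\ge1}\Big(a^2+\frac{\pi^2n^2}{\g^2}\Big)^{-p/2}
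\ge\frac{\g Y_p}{\pi a^{p-1}}-\frac2{a^p}.
$$
Letting $\g\to\infty$ we get $c_1\ge1$.

Now fix $\g$. For $N\ge2$ put $d=\g/(2N)$ and
$$
q=\sum_{j=1}^N\Big(T\delta_{2jd}-\frac2d\,\delta_{(2j-1)d}\Big),\qquad
\text{so that}\quad\sqrt{\g\|q_-\|}=2N .
$$
The function $E$ is a polynomial in $T$. Multiplying the transfer matrices, we find that
its leading term is $T^Ny(2d,k)\varphi(2d,k)^{N-1}$. Here $y(2d,\cdot)\not\equiv0$ does not
depend on $T$, and
$$
\varphi(2d,k)=\frac{2\sin kd}k\Big(\cos kd-\frac{\sin kd}{kd}\Big)
$$
has a double zero at $k=0$. So at least $2N-2$ zeros of $E$ tend to $0$ as $T\to+\infty$,
and $\liminf S_p(a)\ge(2N-2)a^{-p}$. Letting $N\to\infty$ we get $c_2\ge1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T3}]
Let $\g=1$ and fix $\ve>0$. For large $B$ put
$$
h=B-\frac B{\log B},\qquad N=\Big\lfloor\frac h{2\log h+\log\log h}\Big\rfloor
\sim\frac B{2\log B},
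$$
and take the Kronig--Penney potential
$$
q=(h^2-2\ve^2)\mathbf 1_{[0,1]}-2h\sum_{j=1}^N\delta_{j/N}.
$$
Then $\|q\|\le(h+N)^2\le B^2$. Let $k=\pm is$ with $\ve\le s\le\sqrt3\,\ve$, and put
$\mu=(h^2-2\ve^2+s^2)^{1/2}$. The transfer matrix over $(0,1]$ is $M^N$, where $M$ is the
transfer matrix over $(0,1/N]$. We have $\det M=1$, and half the trace of $M$ is
$$
D(s)=\cosh\frac\mu N-\frac h\mu\sinh\frac\mu N
=e^{-\mu/N}+\Big(1-\frac h\mu\Big)\sinh\frac\mu N .
$$
At $s=\ve$ and at $s=\sqrt3\,\ve$ we have $1-h/\mu\sim-\ve^2/(2h^2)$ and
$1-h/\mu\sim\ve^2/(2h^2)$ respectively. Moreover,
$2\sinh(\mu/N)\sim e^{h/N}\ge h^2\log h$. So $D(\ve)<-1$ and $D(\sqrt3\,\ve)>1$ for large
$B$.

Choose $s_1>\dots>s_{N-1}$ in $[\ve,\sqrt3\,\ve]$ with $D(s_j)=\cos(\pi j/N)$. At $s=s_j$
the matrix $M$ has the distinct eigenvalues $e^{\pm i\pi j/N}$, and so $M^N$ is $(-1)^j$
times the identity. By \eqref{E},
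$$
E_2(\pm is_j)=(-1)^j,\qquad E_1(\pm is_j)=2E_3(\pm is_j)=\pm2(-1)^js_j .
$$
The function $E$ is real on $i\R$. Hence in every Case it has at least $N-2$ zeros on each
of the two segments $\pm i[\ve,\sqrt3\,\ve]$. Therefore
$$
S_p(a)\ge\frac{2(N-2)}{(a+2\ve)^p}=\frac{1+o(1)}{(a+2\ve)^p}\,\frac B{\log B}.
$$
Since $\ve$ is arbitrary, \eqref{log} follows.
\end{proof}

In the last example about $4r/\pi$ resonances gather near a semicircle of radius $r$. We
prescribe the Jost function and recover the potential. For this we need the following
special case of Marchenko's theorem \cite[Chapter 3, Sections 2 and 3]{Ma86}; for a full
description of the Jost functions of compactly supported potentials see \cite{K04}.

\smallskip
{\it Let $\Phi\in L^1(\R)\cap C^1(\R)$ be real, with $\int_0^\infty t|\Phi'(t)|\,dt<\infty$.
Suppose that the function $\mathcal S(k)=1-\int_\R\Phi(t)e^{-ikt}dt$ has modulus one on
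$\R$, that $\mathcal S(0)=1$, and that $\arg\mathcal S$ has zero increment along
$(0,\infty)$. Then the equation
\begin{equation}\label{GLM}
K(x,s)+\Phi(2x+s)+\int_0^\infty K(x,t)\Phi(2x+s+t)\,dt=0,\qquad s\ge0,
\end{equation}
has a unique solution $K(x,\cdot)\in L^1(\R_+)$ for each $x>0$. The potential
$q(x)=-2\partial_xK(x,0)$ is real, $xq\in L^1(\R_+)$, and its Jost function satisfies
$F_2(-k)/F_2(k)=\mathcal S(k)$ on $\R$.}

\begin{proof}[End of the proof of Theorem \ref{T1}]
By Remark 5 and \eqref{refl}, it is enough to find one family of potentials on $[0,1]$
which works in both Cases 2 and 3. Below $r$ is a large parameter, and the constants $C$
do not depend on $r$.

{\it Step 1. An entire function.} Let $\sigma=2r-4$ and
$$
G(z)=e^{i\sigma(z+1/z)}=\sum_{n\in\mathbb Z}\alpha_nz^n,\qquad
G_+(z)=\sum_{n\ge0}\alpha_nz^n .
$$
The function $G_+$ is entire. On the unit circle $|G|=1$ and $|G'|\le2\sigma$. So
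$\sum|\alpha_n|\le Cr$ by the Parseval identity and the Cauchy--Schwarz inequality. Thus
\begin{equation}\label{G}
|G_+(z)|\le Cr\quad(|z|\le1),\qquad|G_+(z)-G(z)|\le Cr\quad(|z|\ge1).
\end{equation}
Note that $\log|G(z)|=-\sigma(1-|z|^{-2})\Im z$. Define the entire function $g$ by
$$
g(rz)=r^{-4}G_+(z)\Big(\frac{e^{iz}-1}{iz}\Big)^4 .
$$
Then $g(-\bar k)=\ol{g(k)}$, and \eqref{G} gives
$$
|g(k)|\le Cr^{-3}(1+|k|/r)^{-4}e^{2(\Im k)_-},\qquad k\in\C .
$$
By the Paley--Wiener theorem, $g(k)=\int b(t)e^{ikt}dt$, where $b\in C^1(\R)$ is real,
$\supp b\subset[0,2]$ and $|b|+|b'|\le\int_\R(1+|k|)|g(k)|\,dk\le C/r$.

{\it Step 2. The potential.} Put $\mathcal S(k)=(1+g(-k))/(1+g(k))$ and
$\check b(t)=b(-t)$. Expanding $1/(1+g)$ in a geometric series, we find that
$\mathcal S(k)=1-\int\Phi(t)e^{-ikt}dt$ with
$$
\Phi=(\check b-b)+(\check b-b)*\sum_{n\ge1}(-\check b)^{*n}.
$$
The function $\Phi$ is real, belongs to $L^1\cap C^1$, vanishes on $[2,\infty)$, and
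satisfies $|\Phi|+|\Phi'|\le C/r$. Since $g$ is uniformly small on $\R$, all hypotheses of
Marchenko's theorem hold.

By \eqref{GLM}, $K(x,s)=0$ for $2x+s\ge2$. So \eqref{GLM} is an equation in $C[0,2]$ whose
kernel and free term are $O(1/r)$, together with their $x$-derivatives. The Neumann series
shows that the potential $q$ is supported in $[0,1]$ and that $|q|\le C/r$. In particular,
its Jost function $F_2$ has no zeros in $\ol\C_+$ for large $r$. The meromorphic function
$F_2/(1+g)$ is even. In $\ol\C_+$ it has no poles and tends to $1$ at infinity. By the
Liouville theorem, $F_2=1+g$.

{\it Step 3. The zeros.} Let $\Omega=\{z\in\C_-:|z|>1\}$. Put
$$
v(z)=2|\Im z|(1-|z|^{-2})\quad(z\in\Omega),\qquad v(z)=0\quad(z\notin\Omega).
$$
Fix $z\notin\R$ and let $r\to\infty$. By \eqref{G}, $r^{-1}\log|g(rz)|\to v(z)>0$ if
$z\in\Omega$, and $g(rz)\to0$ otherwise. Hence
\begin{equation}\label{vr}
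v_r(z):=r^{-1}\log|F(rz)|\to v(z)
\end{equation}
for $F=F_2$. The same is true for $F=F_3$. For $z\in\C_+$ this follows from \eqref{std}.
For $z\in\C_-$ and $k=rz$, the Wronskian identity
$F_2(k)F_3(-k)-F_3(k)F_2(-k)=-2ik$ and the estimate \eqref{std} at $-k$ give
$$
F_3(k)=ik\,(1+o(1))\big(2-(1+o(1))F_2(k)\big).
$$
Since $F_2(k)$ tends either to $1$ or to $\infty$, we again obtain \eqref{vr}.

The functions $v_r$ are subharmonic. They are locally uniformly bounded above by
\eqref{std}. Every such sequence either tends to $-\infty$ locally uniformly or has a
subsequence converging in $L^1_{\rm loc}$, see \cite[Theorem 4.1.9]{Ho83}. So \eqref{vr}
implies $v_r\to v$ in $L^1_{\rm loc}(\C)$. Hence the Riesz measures
$r^{-1}\sum_n\delta_{k_n/r}$ of $v_r$ converge weakly to the Riesz measure of $v$. The
normal derivative of $v$ jumps by $4|\Im z|$ across the lower unit semicircle. So this
semicircle carries the mass $\frac1{2\pi}\int_0^\pi4\sin s\,ds=4/\pi$. Consequently, in
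Cases 2 and 3,
$$
\liminf_{r\to\infty}\frac{\cN(\lambda r)}r\ge\frac4\pi\qquad\text{for every }\lambda>1 .
$$
We take $\lambda=1+1/j$, choose $r$ large enough depending on $j$, and put
$r_j=\lambda r$. This gives $\liminf\cN_j(r_j)/r_j\ge4/\pi$. The opposite inequality for
the upper limit follows from \eqref{count}.
\end{proof}

\end{document}
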